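# Optimal $b$-Parity tests with polarized beams at the EIC and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Shalom and Wudka showed that counting single $b$-jets in $e+p\to j+\not\!\!E_T$ at the EIC probes $b\to u$ contact interactions up to $\Lambda_{\rm eff}=4.6$ TeV. We determine the best sensitivity obtainable from the same events, over all kinematic weights and all ways of sharing the luminosity among longitudinal electron and proton polarizations. With their luminosity, cuts, taggers and uncertainties, the reach for the tensor operator rises from $(4.6,\,3.1,\,2.5)$ TeV to $(5.4,\,4.1,\,3.7)$ TeV for tight, medium and loose $b$-tagging. Counting needs 13 times the luminosity to match the first value, and cannot match the other two at any luminosity. For other operators the detectable cross-section is lowered by up to a factor of 9. We also construct a null test that requires no knowledge of the mis-tag rate and still reaches $(5.0,\,3.9,\,3.5)$ TeV. This test remains valid above the top threshold. At the LHeC it reaches $12$–$17$ TeV, beyond the present bound of about 9 TeV from $B$ decays.

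## I. INTRODUCTION

Flavor transitions between the first and third generations are very weak in the Standard Model (SM), which makes them a good place to look for new physics (NP). One way to isolate them at a collider is $b$-Parity, $b_P=(-1)^n$, where $n$ is the number of produced $b$-jets [1]. In charged-current (CC) scattering below the top threshold, the SM gives $b_P=-1$ only through $V_{ub}$ and $V_{cb}$.

Bar-Shalom and Wudka applied this idea to the Electron-Ion Collider (EIC) [2], and later to the FCC-ee [3]. In [2] they count tagged events in

$$e+p\to j_b+\not\!\!E_T , \tag{1}$$

with a polarized electron beam and unpolarized protons. Their bounds are, to our knowledge, the strongest EIC projections for the operators considered here. They are limited by the number of mis-tagged light jets and by the uncertainty on that number.

Both limitations can be reduced. The EIC protons will be polarized at about 70% [4], and the SM background and the tensor signal require opposite helicities of the struck quark. In addition, data taken with reversed spins measure the background directly.

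Several ingredients of our analysis are known:

- Polarized protons were proposed for identifying contact interactions and leptoquarks at HERA [5], and polarized CC scattering at the EIC was studied in [6].
- Optimal event weights were developed in [7], and our optimization of the running plan is an instance of linear optimal design [8].
- Luminosity sharing and spin reversal as a control of systematics have been studied for $e^+e^-$ colliders [9].
- The dependence of the CC rate on the electron polarization was used at HERA to bound right-handed currents [10]. Helicity-selected bunches were proposed as a background template at the EIC in [11].
- A polarization asymmetry for Eq. (1) was considered in [2] and found comparable to counting.
- Marzocca [12] recently fitted binned ratios of tagged to inclusive CC events to extract $V_{cb}$ at $ep$ colliders.

In what follows we solve the joint optimization for the $b_P$-odd signal, construct the null test and derive the resulting bounds. We work at leading order (LO) and parton level, as in [2]. All numbers follow from the cross-sections published there, closed formulas and a three-point quadrature. No events were generated.

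## II. NEW $b\to u$ INTERACTIONS AND POLARIZED BEAMS AT THE EIC

We consider the six dimension-six operators of [2], listed in Table I. Their coefficients are $c_i=\alpha_i/\Lambda^2$, with $|c_i|=\Lambda_{\rm eff}^{-2}$. We neglect $m_e$, $m_b$ and CKM rotations of the $c_i$, and define

$$Q^2=xys,\qquad p_T^2=xy(1-y)s,\qquad D=(1+Q^2/M_W^2)^{-1}.$$

The interactions contributing to $eu\to\nu_e b$ are (for the matching, see [13])

$$
\begin{aligned}
{\cal L}={}&2\Big[c_{\ell q}^{*}-\Big(c_{Hq}^{*}+\frac{V_{ub}^{*}}{v^2}\Big)D\Big](\bar\nu\gamma^\mu P_Le)(\bar b\gamma_\mu P_Lu)
-c_{Hud}^{*}D\,(\bar\nu\gamma^\mu P_Le)(\bar b\gamma_\mu P_Ru)\\
&+c_{\ell edq}(\bar\nu P_Re)(\bar bP_Lu)+c^{(1)}_{\ell equ}(\bar\nu P_Re)(\bar bP_Ru)
+c^{(3)}_{\ell equ}(\bar\nu\sigma^{\mu\nu}P_Re)(\bar b\sigma_{\mu\nu}P_Ru),
\end{aligned}\tag{2}
$$

with $v=246$ GeV. Each term selects one pair of incoming helicities $(\lambda_e,\lambda_u)$.

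The massless spinor products satisfy

$$|\langle eu\rangle|^2=|\langle\nu b\rangle|^2=xs,\quad |\langle\nu e\rangle|^2=|\langle bu\rangle|^2=xys,\quad |\langle\nu u\rangle|^2=|\langle be\rangle|^2=x(1-y)s .$$

The two vector structures therefore have moduli $2xs$ and $2xs(1-y)$, and the scalar ones have modulus $xys$. A Fierz transformation turns the tensor structure into $-4\langle\nu e\rangle\langle bu\rangle+8\langle\nu u\rangle\langle be\rangle$. By the Schouten identity the difference of these two spinor products has modulus $xs$, so their phases are opposite. The tensor modulus is then $xs\,[4y+8(1-y)]=4xs(2-y)$.

We write each amplitude as $4xs\,F$ and use $d\hat\sigma/dy=|{\cal M}|^2/(16\pi xs)$. For longitudinal beam polarizations $P_e$ and $P_p$,

$$
\frac{d\sigma}{dx\,dy}=\frac{s}{4\pi}\,xu(x)\,(1+\lambda_eP_e)\,\big(1+\lambda_uP_p\,a(x)\big)\,|F|^2,\qquad a\equiv\frac{\Delta u}{u}. \tag{3}
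$$

**TABLE I.** Helicities, amplitudes and shapes $h\propto\lvert F\rvert^2$. The last column is the unpolarized cross-section of [2] for $\Lambda_{\rm eff}=1$ TeV, $18\times275$ GeV beams, $p_T>20$ GeV and $\lvert\eta\rvert<3.5$.

| Operator | $(\lambda_e,\lambda_u)$ | $\lvert F/c\rvert$ | $h$ | $\sigma_{NP}$ [fb] |
|---|---|---|---|---|
| $Q^{(3)}_{\ell q}(1113)$ | $(-,-)$ | $1$ | $1$ | 76.4 |
| $Q^{(1)}_{\ell equ}(1131)$ | $(+,+)$ | $y/4$ | $y^2$ | 1.5 |
| $Q^{(3)}_{\ell equ}(1131)$ | $(+,+)$ | $2-y$ | $(2-y)^2$ | 176 |
| $Q_{\ell edq}(1131)$ | $(+,-)$ | $y/4$ | $y^2$ | 1.5 |
| $Q_{Hud}(13)$ | $(-,+)$ | $(1-y)D/2$ | $(1-y)^2D^2$ | 4.2 |
| $Q^{(3)}_{Hq}(13)$ | $(-,-)$ | $D$ | $D^2$ | 45.4 |

A few comments are in order.

- The $p_T$ cut is symmetric under $y\to1-y$, and the $\eta$ cut is inactive. Equation (3) then implies $\sigma^{(3)}_{\ell equ}=2\sigma^{(3)}_{\ell q}+16\sigma^{(1)}_{\ell equ}$. The right-hand side is 176.8 fb, in agreement with Table I.
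- SM scattering off $u$-quarks has helicities $(-,-)$ and $F=D/v^2$. Its cross-section is thus $45.4\ {\rm fb}\times({\rm TeV}/v)^4\simeq12.4$ pb, a fraction $\rho=0.95$ of the total $\sigma_{SM}=13$ pb of [2]. We assign the remaining 5% the same shape and no dependence on $P_p$.
- As in [2], we turn on one operator at a time and drop the interference with $V_{ub}$. Its effect is discussed in Sec. III B.

Let $\langle\cdots\rangle$ denote the average over the accepted region with weight $xu(x)\,dx\,dy$. The normalized signal and background profiles are

$$
\begin{aligned}
S&=(1+\lambda_eP_e)\,\hat S, & \hat S&=(1+\lambda_uP_pa)\,h/\langle h\rangle,\\
B&=(1-P_e)\,\hat B, & \hat B&=(1-\rho P_pa)\,D^2/\langle D^2\rangle .
\end{aligned}\tag{4}
$$

## III. $b$-PARITY AND WEIGHTED SINGLE JET EVENTS AT THE EIC

We keep the setup of [2]. The luminosity is ${\cal L}=100\ {\rm fb}^{-1}$ and the acceptance is ${\cal A}=0.8$. The tagging efficiency and mis-tag rate are $(\epsilon_b,t_j)=(0.6,0.001)$, $(0.7,0.01)$ and $(0.8,0.03)$ for the "tight", "medium" and "loose" setups. The systematic and theory errors of 2% each are combined into an uncertainty $\delta$ on the background normalization, with $\delta^2=8\times10^{-4}$. Fake missing energy is neglected.

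For unpolarized beams the tagged yields are

$$N_S={\cal LA}\,\epsilon_b\,\sigma_{NP}\,({\rm TeV}/\Lambda_{\rm eff})^4,\qquad N_B={\cal LA}\,t_j\,\sigma_{SM}.$$

A running plan assigns luminosity fractions $f_r$ to settings $r=(P_e,P_p)$, with $|P_e|,|P_p|\le0.7$. Consider the sum $T$ of weights $w_r(x,y)$ over the tagged events. NP shifts its mean by $N_S\sum_rf_r\langle w_rS_r\rangle$. Its SM variance is $N_BV$, where

$$
V=\sum_rf_r\langle w_r^2B_r\rangle+\frac1\nu\Big(\sum_rf_r\langle w_rB_r\rangle\Big)^2,\qquad \nu=\frac1{\delta^2N_B}. \tag{5}
$$

Requiring a shift of $N_{SD}$ standard deviations gives the reach

$$
\Big(\frac{\Lambda_{\rm eff}}{\rm TeV}\Big)^4=\frac{\epsilon_b\,\sigma_{NP}}{N_{SD}}\sqrt{\frac{{\cal LA}\;I}{t_j\,\sigma_{SM}}},\qquad
I=\frac{\big(\sum_rf_r\langle w_rS_r\rangle\big)^2}{V}. \tag{6}
$$

Counting corresponds to a single setting with $P_p=0$ and $w=1$:

$$
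I_{\rm count}=\frac{(1+\lambda_eP_e)^2}{(1-P_e)+(1-P_e)^2/\nu}. \tag{7}
$$

With $N_{SD}=1.645$ (one-sided 95% CL), Eqs. (6) and (7) reproduce all entries of Table III of [2] to about 0.1 TeV. We use this criterion throughout.

Since $\nu\propto1/{\cal L}$, the counting reach saturates. For the tensor operator at $P_e=0.7$, its limits as ${\cal L}\to\infty$ are 5.6, 3.3 and 2.6 TeV in the three setups.

We now show that the maximum of $I$ over all plans and all weights is

$$
\boxed{\,I_*=\min_\theta\ \max_{P_e,P_p=\pm0.7}\Phi_r(\theta),\qquad
\Phi_r(\theta)=\Big\langle\frac{(S_r-\theta B_r)^2}{B_r}\Big\rangle+\nu\theta^2\,.}\tag{8}
$$

For any real $\theta$,

$$\sum_rf_r\langle w_rS_r\rangle=\sum_rf_r\langle w_r(S_r-\theta B_r)\rangle+\theta\sum_rf_r\langle w_rB_r\rangle .$$

Apply the Cauchy–Schwarz inequality, pairing the two terms on the right with the two terms of Eq. (5). This gives

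$$I\le\sum_rf_r\,\Phi_r(\theta). \tag{9}$$

The function $(S-\theta B)^2/B$ is jointly convex in $(S,B)$ for $B>0$. Both profiles are affine in $P_e$ at fixed $P_p$, and affine in $P_p$ at fixed $P_e$. Hence $\Phi_r(\theta)$ is largest at one of the four extreme settings. Minimizing over $\theta$ gives $I\le I_*$.

To see that the bound is attained, let $\theta_*$ minimize the upper envelope of the four parabolas in Eq. (8). At $\theta_*$, either one parabola on the envelope has zero slope, or two of them have slopes of opposite sign. In both cases there are fractions $f_r$, supported on these settings, with $\sum_rf_r\Phi_r'(\theta_*)=0$. Choose

$$w_r=S_r/B_r-\theta_*. \tag{10}$$

The slope condition then reads $\sum_rf_r\langle w_rB_r\rangle=\nu\theta_*$. It follows that $V$ and $\sum_rf_r\langle w_rS_r\rangle$ both equal $\sum_rf_r\Phi_r(\theta_*)=I_*$. Thus $I=I_*$, which proves Eq. (8) and shows that two settings always suffice.

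For a given plan, the minimum over $\theta$ of the right-hand side of Eq. (9) is

$$\sum_r f_r\Big\langle \frac{S_r^2}{B_r}\Big\rangle-\frac{\big(\sum_r f_r\langle S_r\rangle\big)^2}{\sum_r f_r\langle B_r\rangle+\nu}.$$

This is $N_B$ times the Fisher information on $N_S$ at the SM point, with the background normalization profiled. In the large-sample limit, therefore, a full likelihood fit in $(x,y)$ cannot improve on Eq. (8).

### A. Effects of an unknown mis-tag rate

Equation (8) assumes that the shape of the background is known. For the three operators with $\lambda_e=+1$, this assumption and the prior $\delta$ can both be dropped.

At LO in the electroweak couplings, every SM CC rate is proportional to $1-P_e$. This holds to all orders in QCD and for every final state, including mis-tagged charm, $g\to b\bar b$ and the CKM-suppressed $b$-jets.

Fix $P_p$, and let $P_e=+P$ for a fraction $f$ of the luminosity and $P_e=-P$ for the rest. We assume that the detector responds identically to the two kinds of bunches. Take

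$$w_+=\frac{w(x,y)}{f(1-P)},\qquad w_-=-\frac{w(x,y)}{(1-f)(1+P)}. \tag{11}$$

The background then cancels in the mean of $T$ at every $(x,y)$, whatever its size or shape. The shift and the variance are

$$
N_S\,\frac{4P}{1-P^2}\,\langle w\hat S\rangle,\qquad
N_B\Big[\frac1{f(1-P)}+\frac1{(1-f)(1+P)}\Big]\langle w^2\hat B\rangle .
$$

The bracket is smallest at $f=\sqrt{1+P}/(\sqrt{1+P}+\sqrt{1-P})$, where it equals $2(1+\sqrt{1-P^2})/(1-P^2)$. By Cauchy–Schwarz the best weight is $w=\hat S/\hat B$. Hence

$$
I_{\rm null}=K(P)\,J,\qquad K(P)=\frac{8\big(1-\sqrt{1-P^2}\big)}{1-P^2},\qquad J=\Big\langle\frac{\hat S^2}{\hat B}\Big\rangle . \tag{12}
$$

For $P=0.7$ we have $f=0.70$ and $K=4.484$. The asymmetry of [2] corresponds to $f=1/2$, $w=1$ and $P_p=0$.

The test does not rely on polarimetry or on relative luminosities. In the SM, the probability that a recorded CC event came from a $+P$ bunch is independent of all properties of the event, including its tag. Permuting the helicity labels over the full CC sample therefore gives an exact $p$-value. Fixing this probability from the same sample changes the significance by a relative ${\cal O}(t_j/\epsilon_b)$, which is below 1% in $\Lambda_{\rm eff}$. A poorly modeled weight lowers the sensitivity but cannot generate a false signal.

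### B. Expected bounds

To evaluate the averages we use the approximations

$$xu(x)=C\sqrt x\,(1-x)^4,\qquad a(x)=\sqrt x . \tag{13}$$

The second gives $0.57$, $0.69$ and $0.77$ at $x=0.33$, $0.47$ and $0.60$. The values of $(\Delta u+\Delta\bar u)/(u+\bar u)$ measured there at low $Q^2$ are $0.565\pm0.026$, $0.664\pm0.060$ and $0.737\pm0.116$ [14]. It also matches the CC asymmetry above 80% expected at $x\simeq0.7$ at the EIC [6]. The constant $C$ cancels in Eq. (4).

For a cut $p_T>p_0$ and fixed $x$, the variable $y$ is uniform between $y_\pm=(1\pm\beta)/2$. Here $\beta^2=1-x_0/x$ and $x_0=4p_0^2/s=0.0808$. The $y$-averages are elementary. For example,

$$
\overline{y^2}=\frac14+\frac{\beta^2}{12},\qquad
\overline{D^2}=D(y_+)D(y_-)=\Big[1+\frac{xs}{M_W^2}\Big(1+\frac{p_0^2}{M_W^2}\Big)\Big]^{-1}. \tag{14}
$$

The remaining weight in $t=(x-x_0)/(1-x_0)$ is $t^{1/2}(1-t)^4$. We integrate it with the three-point Gauss–Jacobi rule, whose nodes solve $323t^3-323t^2+85t-5=0$. Table II gives the nodes $x_k$, the weights $\omega_k$ and the $y$-averages. In terms of these,

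$$
\langle h\rangle=\sum_k\omega_k\bar h_k,\qquad
J=\frac{\langle D^2\rangle}{\langle h\rangle^2}\sum_k\omega_kH_k\,\frac{(1+\lambda_uP_p\sqrt{x_k})^2}{1-\rho P_p\sqrt{x_k}},\qquad H\equiv\overline{h^2/D^2}. \tag{15}
$$

**TABLE II.** The pairs $(\bar h_k,H_k)$, with $s/M_W^2=3.065$.

| $(x_k,\omega_k)$ | $(0.1568,\ 0.4441)$ | $(0.3629,\ 0.4786)$ | $(0.6419,\ 0.0773)$ |
|---|---|---|---|
| $h=1$ | 1, 1.547 | 1, 2.502 | 1, 4.217 |
| $h=y^2$ | 0.2904, 0.2265 | 0.3148, 0.5897 | 0.3228, 1.2258 |
| $h=(2-y)^2$ | 2.290, 8.016 | 2.315, 11.745 | 2.323, 17.639 |
| $h=(1-y)^2D^2$ | 0.2135, 0.0975 | 0.1901, 0.1128 | 0.1580, 0.1043 |
| $h=D^2$ | 0.6622, 0.6622 | 0.4584, 0.4584 | 0.3237, 0.3237 |

The model can be checked against Table I. It gives $\sigma^{(3)}_{\ell equ}/\sigma^{(3)}_{\ell q}=2.305$ and $\sigma_{Hud}/\sigma^{(3)}_{Hq}=0.092$, compared with 2.30 and 0.093. It gives $\sigma^{(3)}_{Hq}/\sigma^{(3)}_{\ell q}=0.54$, compared with 0.59. The last difference may reflect different dynamical scales for contact and $W$-exchange processes in [2].

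We take all EIC normalizations from Table I and use the model only for shapes. Because $\Lambda_{\rm eff}\propto I^{1/8}$, a 10% error in $I$ changes the reach by about 1%.

For $P_p=\pm0.7$ we find $\langle\hat B\rangle=0.668$ and $1.332$. Table III lists the other coefficients of

$$\Phi_r=\frac{(1+\lambda_eP_e)^2}{1-P_e}\,J-2\theta(1+\lambda_eP_e)\langle\hat S\rangle+\theta^2\big[(1-P_e)\langle\hat B\rangle+\nu\big].$$

**TABLE III.** Coefficients for $P_p=+0.7$ and $-0.7$, and the resulting $I_*$. The tight, medium and loose setups have $\nu=1.202$, $0.1202$ and $0.0401$.

| Operator | $J$ | $\langle\hat S\rangle$ | $I_*$ (tight, medium, loose) |
|---|---|---|---|
| $Q^{(3)}_{\ell q}$ | 0.695, 1.687 | 0.632, 1.368 | 1.31, 0.599, 0.520 |
| $Q^{(1)}_{\ell equ}$ | 9.687, 0.702 | 1.372, 0.628 | 89.4, 77.1, 74.4 |
| $Q^{(3)}_{\ell equ}$ | 3.442, 0.303 | 1.369, 0.631 | 29.3, 21.8, 21.0 |
| $Q_{\ell edq}$ | 1.556, 3.993 | 0.628, 1.372 | 35.1, 28.4, 27.3 |
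| $Q_{Hud}$ | 4.395, 0.437 | 1.361, 0.639 | 5.18, 3.29, 3.09 |
| $Q^{(3)}_{Hq}$ | 0.634, 1.367 | 0.651, 1.349 | 0.806, 0.117, 0.040 |

As an example, the two relevant parabolas for the tensor operator are

$$\Phi_{++}=33.16-4.654\,\theta+(0.2005+\nu)\theta^2,\qquad \Phi_{--}=0.016-0.379\,\theta+(2.264+\nu)\theta^2 .$$

In the tight setup, the minimum of the envelope is the vertex of $\Phi_{++}$ at $\theta_*=1.66$, and all the luminosity goes to $(+,+)$. In the medium and loose setups it is the crossing point $\theta_*=3.10$, where $I_*=20.65+9.63\,\nu$. The best plans then spend 16% and 19% of the luminosity in $(-,-)$ to measure the background.

**TABLE IV.** Expected 95% CL bounds on $\Lambda_{\rm eff}$ [TeV]. Each entry shows counting, Eq. (7) with the better sign of $P_e$, followed by the optimum of Eq. (8) in bold. The null test of Eq. (12) is in parentheses.

| Operator | tight | medium | loose |
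|---|---|---|---|
| $Q^{(3)}_{\ell q}$ | 2.76 → **2.98** | 1.71 → **2.11** | 1.35 → **1.87** |
| $Q^{(1)}_{\ell equ}$ | 1.39 → **1.89** (1.73) | 0.95 → **1.45** (1.35) | 0.77 → **1.30** (1.21) |
| $Q^{(3)}_{\ell equ}$ | 4.59 → **5.42** (5.00) | 3.14 → **4.07** (3.90) | 2.54 → **3.65** (3.51) |
| $Q_{\ell edq}$ | 1.39 → **1.68** (1.55) | 0.95 → **1.28** (1.21) | 0.77 → **1.15** (1.09) |
| $Q_{Hud}$ | 1.34 → **1.71** | 0.83 → **1.26** | 0.65 → **1.13** |
| $Q^{(3)}_{Hq}$ | 2.42 → **2.46** | 1.50 → **1.51** | 1.19 → **1.19** |

Table IV is our main result. For the tensor operator, the detectable cross-section falls by factors of 1.9, 2.8 and 4.3. By Eqs. (6) and (7), counting needs $1.3\ {\rm ab}^{-1}$ to match the tight result, and the medium and loose results lie above its saturation values.

The null test beats counting in all nine cases where it applies, although it uses no prior information on the background. There is essentially no gain for $Q^{(3)}_{Hq}$, whose signal has the same helicities and shape as the background. Equation (8) shows that this cannot be overcome.

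We have checked the dependence on our assumptions as follows.

- **Source of the gain.** In the tight setup the tensor gain comes mostly from the proton polarization. Setting $w=1$ in $(+,+)$ already gives 5.3 TeV, so the result does not depend on a precise reconstruction of $x$ and $y$. The gains for $Q^{(3)}_{\ell q}$, and part of those for the scalar operators and $Q_{Hud}$, do depend on it.
- **Quark polarization.** A constant $a=0.5$ or $a=0.4$ changes 5.4 TeV to 5.3 or 5.2 TeV.
- **Quadrature.** The two-point rule changes the tensor value $J=3.44$ to 3.43.
- **Error correlations.** For the positive weight $w=S/B$ in $(+,+)$, full correlation of the error $\delta$ across $(x,y)$ is the worst case. It gives $I=29.2$ for the tight tensor entry, so this entry holds for any correlation pattern.
- **A simulated tagger.** Boettcher's EIC tagger [15], as parameterized in [12], has $(\epsilon_b,\epsilon_c,\epsilon_{\rm light})=(0.35,0.01,10^{-4})$. With the 1% charm fraction and 0.5 fb of true $b$-jets indicated in [2], the tagged background is 2.8 fb. Giving it the $u$-quark shape, and letting only its light-jet part depend on $P_p$, amounts to $\rho=0.445$. Then $J=2.54$, and the tensor null test reaches 5.1 TeV.
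- **Interference.** By Eq. (2), only $Q^{(3)}_{\ell q}$ and $Q^{(3)}_{Hq}$ interfere with the SM. Their entries, like those of [2], apply to a relative phase of $90^\circ$. For $Q^{(3)}_{Hq}$, a general phase is included by replacing $|c|^2$ with $|c+V_{ub}/v^2|^2-|V_{ub}/v^2|^2$. With $|V_{ub}|=3.73\times10^{-3}$, the tight bound ranges from 2.1 to 3.0 TeV.

## IV. $b$-PARITY AND SINGLE JET PRODUCTION ABOVE THE TOP THRESHOLD

Even the optimal EIC bounds are weaker than those from $B$ decays. Greljo *et al.* [13] find $|C_T|\lesssim0.095$ at $2\sigma$, assuming $e$–$\mu$ universality, where $|C_T|=v^2|c^{(3)}_{\ell equ}|/(2|V_{ub}|)$. Neglecting running, this corresponds to $\Lambda_{\rm eff}\gtrsim9$ TeV. Going beyond it requires more energy.

Reference [2] assumed $\sqrt s<m_t$, since above the threshold $e\bar b\to\nu_e\bar t$ produces single $b$-jets with no CKM suppression. This process is also proportional to $1-P_e$, so it cancels in Eq. (11) and need not be modeled. We can therefore apply the null test at the LHeC. The related $eetq$ interactions at $ep$ colliders were studied in [16].

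We take $s=1.4\ {\rm TeV}^2$, ${\cal L}=1\ {\rm ab}^{-1}$ and $P=0.8$ [12], with both electron helicities available, $P_p=0$ and ${\cal A}=0.8$. We require $p_T>p_0=200$ GeV, so that $x_0=0.114$. The tracker cut $|\eta|<3.6$ of [12] then affects only the lowest $y$ at $x\gtrsim0.55$ and can be neglected. Here $t_j$ denotes the total tagged fraction of SM CC events, including top and $g\to b\bar b$.

With $w=1$ we have $I=K(0.8)=8.89$, whatever the shape of the background. The only hadronic input for $u$-quark scattering is

$$
\sigma_0=\frac{s}{4\pi\,{\rm TeV}^4}\int_{x_0}^1dx\,xu(x)\,\beta
=43.4\ {\rm pb}\times0.0739\,C\,(1-x_0)^{11/2}, \tag{16}
$$

where $0.0739=\int_0^1t^{1/2}(1-t)^4dt$.

Table I implies $C=2.7$–$3.0$ at EIC scales. LO evolution from 30 to 300 GeV lowers the second to fourth valence moments by 15–27%. We make the conservative choice $C=1.45$, which gives $\sigma_0=2.38$ pb.

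Two inequalities complete the calculation. First, $\overline{(2-y)^2}=2+\overline{y^2}\ge9/4$. Second, $x\ge x_0$ in Eq. (14) gives $\overline{D^2}\le(1+2p_0^2/M_W^2)^{-2}=1/179$. Allowing 20% for initial partons other than $u$, we obtain

$$
\sigma^{(3)}_{\ell equ}\ge\tfrac94\,\sigma_0=5.36\ {\rm pb},\qquad
\sigma_{SM}\le1.2\,\frac{\sigma_0}{179}\Big(\frac{\rm TeV}{v}\Big)^4=4.35\ {\rm pb}. \tag{17}
$$

Equation (6) now gives, for the tensor operator,

$$\Lambda_{\rm eff}\gtrsim16.8,\quad13.1,\quad11.8\ {\rm TeV}\qquad(\text{tight, medium, loose}). \tag{18}$$

These values scale only as $C^{1/8}$. All three exceed the $B$-decay bound, even when 3% of the SM CC events are tagged and that fraction is not known in advance. As at the EIC, we assume that neutral-current events with a lost electron are negligible or subtracted. They do not scale as $1-P_e$, and controlling them requires a detector study.

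## V. SUMMARY

We have determined the optimal use of longitudinally polarized beams and event kinematics in a $b$-Parity search at the EIC. The result, Eq. (8), is attained with at most two spin settings. It improves the bounds of [2] for five of the six operators and shows that the sixth admits almost no improvement. The highest scale probed rises from 4.6 to 5.4 TeV, and the reach becomes much less dependent on the purity of the $b$-jet sample.

For operators involving right-handed electrons, reversing the electron spin removes every SM CC background without any knowledge of the mis-tag rate. This test alone improves on event counting.

The EIC does not overtake $B$ decays. The same null test at the LHeC does so for the tensor operator, with a reach of at least 12–17 TeV under the LO parton-level assumptions stated above.
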